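\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A short construction of constant scalar curvature metrics with prescribed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Mazzeo and Pacard that the complement in $S^N$ of a finite disjoint union of submanifolds of dimensions between $0$ and $(N-2)/2$, other than a single point, carries a complete conformal metric of constant positive scalar curvature. One construction handles all these dimensions. The linear analysis consists of a bound for the Green functions of a family of ordinary differential operators, and the pieces are joined by Schauder's fixed point theorem.
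\end{abstract}

\section{Introduction and statement of the results}

Let $(S^N,g_0)$ be the round sphere, $N\ge3$, and let $\Lambda\subset S^N$ be closed. The positive singular Yamabe problem asks for a metric on $S^N\setminus\Lambda$ which is conformal to $g_0$, is complete, and has scalar curvature $N(N-1)$. To write this as an equation, set
\[
a=\frac{N-2}{2},\qquad p=\frac{N+2}{N-2}=1+\frac2a,\qquad c=a(a+1).
\]
Let $g$ be any smooth metric on $S^N$ conformal to $g_0$, and let $L=\Delta_g-\frac{N-2}{4(N-1)}R(g)$ be its conformal Laplacian. For $u>0$, the metric $u^{2/a}g$ has the required curvature exactly when
\begin{equation}
Lu+cu^p=0. \label{eq:main}
\end{equation}

If a complete solution exists, then $\dim\Lambda\le a$ by \cite{SY}, and $\Lambda$ is not a single point by \cite{CGS}. Schoen \cite{S} found solutions for every finite set with at least two points. Singular sets of positive dimension were treated by Mazzeo and Smale \cite{MS}, by Pacard \cite{P} in dimension $a$, and by Mazzeo and Pacard \cite{MP1}. The main theorem of \cite{MP2} allows points and submanifolds together. We prove it here in the following form.

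\begin{theorem}\label{th:main}
Let $\Lambda\subset S^N$ be a finite disjoint union of smooth, closed, connected submanifolds $\Lambda_j$ of dimensions $0\le k_j\le\frac{N-2}{2}$. If $\Lambda$ is not a single point, then $S^N\setminus\Lambda$ carries a complete metric conformal to $g_0$ with scalar curvature $N(N-1)$.
\end{theorem}

This contains \cite[Theorem 1]{MP2}, where the number of isolated points is required to differ from one even if other components are present. We do not treat the nondegeneracy results of that paper.

Several later constructions overlap with Theorem~\ref{th:main}. Isolated singularities on more general backgrounds are obtained by Byde \cite{B}, Silva Santos \cite{SS}, and Chen and Ma \cite{CM}. Chan and DelaTorre \cite{CD} construct solutions in a tube around a submanifold of dimension $a$, using the stability which holds in that dimension. Li and Zhang \cite{LZ} recently solved the problem for all closed sets with at least two points and Hausdorff dimension strictly less than $a$. They iterate a gluing theorem for finitely many points, which rests on the linear theory of \cite{SS} and the Fredholm theory of \cite{MPU}.

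Let us describe the proof and how it differs from these. Away from $\Lambda$ the solution is $\e(\Gamma+h)$, where $\Gamma$ is the Newtonian potential of $\Lambda$ and $h$ is a small function, harmonic near $\Lambda$. For each such $h$ we correct $\e(\Gamma+h)$ near $\Lambda$ to a singular solution. The correction is $o(\e)$ at a fixed distance from $\Lambda$, so cutting it off leaves an error which determines a new, smaller $h$. Two things make this short.

First, at an isolated point we fix the strength of the pole and read off all the parameters of the Delaunay end from the $1$-jet of the regular part of $\Gamma+h$. Since $h$ is found by Schauder's theorem, the end need only depend continuously on these parameters. Thus the balancing conditions, deficiency spaces, Dirichlet-to-Neumann maps and parameter derivatives of \cite{MP2} are not needed.

Second, we invert the linearized operator only on a model end, by separating variables and bounding all the resulting Green functions by a single kernel. Along a submanifold the modes which are constant on the normal spheres may be unstable. We solve for each of these as a boundary value problem where its tangential frequency makes the operator coercive, and as an initial value problem from there on. This takes the place of the edge parametrix and the blow-up arguments of \cite{MP1}, and it includes the dimension $a$.

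Many ingredients are borrowed. From \cite{MP2} we take the use of a small sum of Green functions (see also \cite[\S6]{B}), the conformally translated Delaunay solutions, and the separate treatment of spherical harmonics of degree at most one. Letting the necksize vary with the exterior solution also occurs in \cite{SS,LZ}. The radial solution for $0<k<a$ and the Jacobi field $\Psi$ of \S5 are used in \cite{MP1}. The division into inner and outer equations follows the scheme of \cite{DKW}, Lemma~\ref{le:agmon} is a case of Agmon's estimate \cite{A}, and tangential regularity as in Lemma~\ref{le:reg} is familiar from edge theory \cite{M}. None of the results of these papers is assumed. We use only textbook facts on ODEs, Sobolev spaces and elliptic equations, the contraction principle, and Schauder's theorem that a continuous map of a nonempty closed convex subset of a Banach space into a compact subset of itself has a fixed point.

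The paper is arranged as follows. The radial models are described in \S2, the norms in \S3 and the approximate solutions in \S4. The linear estimate is proved in \S5, and \S6 completes the proof. We assume $\Lambda\ne\emptyset$, since otherwise $g_0$ is a solution. Constants $C$ never depend on $\e$ or $h$, and $f\asymp f_1$ means $C^{-1}f_1\le f\le Cf_1$.

\section{Radial solutions}

Fix an integer $0\le k\le a$ and put $A=a(a-k)$ and $t=-\log r$. The function $r^{-a}v(t)$ solves $\Delta u+cu^p=0$ on $\R^{N-k}\setminus\{0\}$ if and only if
\begin{equation}
v''+kv'-Av+cv^p=0. \label{eq:ode}
\end{equation}
In terms of $z=v'/v$ and $W=cv^{p-1}$ this is the system
\begin{equation}
z'=A-kz-z^2-W,\qquad W'=\frac2a\,zW. \label{eq:sys}
\end{equation}
When $k=0$ there is a parameter $b$, which ranges over a fixed compact interval $I\subset(0,\infty)$. When $k>0$ we set $b=0$.

\begin{proposition}\label{pr:ode}
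For small $\e>0$ there are solutions $v$ of (\ref{eq:ode}), defined on $\R$ if $k=0$ and on $[0,\infty)$ if $k>0$, with the following properties, uniformly in $b$. Here $0\le s\le t$.
\begin{enumerate}
\item[(i)] $0<v<1$, $|z|\le a$ and $\int_0^\infty v^{1/a}\,dt=\infty$.
\item[(ii)] As $\e\to0$, $v/\e-e^{(a-k)t}-be^{-at}\to0$ with all derivatives on compact sets.
\item[(iii)] If $k=0$, then $v\ge\e/C$ and $v$ depends continuously on $b$. For each $\eta>0$ we have $\int_s^tW\le3c+\eta(t-s)$ once $\e$ is small enough.
\item[(iv)] If $k>0$, then $v(0)=\e$, $a+z\ge1/C$ and $v(t)\ge C^{-1}e^{-(t-s)/4}v(s)$.
\item[(v)] If $k>0$, let $G_0(\cdot,s)$ be the solution of $w''+kw'-Aw+pWw=0$ with $w(s)=0$, $w'(s)=1$. For some $\gamma\in(0,1/c]$ independent of $\e$,
\[
|G_0(t,s)|\le C\,\frac{v(t)}{v(s)}\exp\Big(-\gamma\int_s^tW\Big).
\]
\end{enumerate}
\end{proposition}

\pf The energy $\cH=(v')^2-Av^2+a^2v^{p+1}$ satisfies $\cH'=-2k(v')^2$. A solution which starts positive with $\cH<0$ therefore keeps $0<v<1$ and $|z|<\sqrt A$.

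\smallskip
{\bf Case $k=0$.} Take $v(0)=\e(1+b)$ and $v'(0)=a\e(1-b)$. Then $\cH$ is the constant $-4a^2b\e^2+o(\e^2)$, which is negative because $b>0$. Since $a^2v^2\ge-\cH$, we get $v\ge\e/C$ and (i). As $v\le C\e e^{a|t|}$, $W\to0$ locally uniformly, and (ii) follows from $v''=(a^2-W)v$. Any sequence of translates of these solutions with $\e\to0$ has a subsequence converging locally uniformly to a solution of energy zero. The limit is $0$ or a translate of $(\cosh t)^{-a}$, so it has $\int_\R W\le2c$. Hence, for small $\e$, the integral of $W$ over every interval of length $3c/\eta$ is at most $3c$. This proves (iii).

\smallskip
{\bf Case $0<k<a$.} The origin is a saddle with exponents $a-k$ and $-a$. Let $v_*$ be the positive solution on its unstable manifold. Its energy is negative and decreasing, so it tends to the equilibrium at which $W=A$, and $v_*\asymp\min(e^{(a-k)t},1)$. Take $v=v_*(\cdot+T)$, where $T$ is the first time at which $v_*=\e$. Since $T\to-\infty$ as $\e\to0$, and $\sqrt A<a$, we obtain (i), (ii) and (iv).

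It suffices to prove (v) for $v_*$ on the whole line. On $(-\infty,0]$, $W$ is integrable, so by Gronwall's inequality the map taking Cauchy data at $s$ to Cauchy data at $t$ has norm at most $Ce^{(a-k)(t-s)}$. On $[0,\infty)$ the equation converges to $w''+kw'+(p-1)Aw=0$, whose solutions decay exponentially. There the norm is at most $Ce^{-\gamma c(t-s)}$ for some small $\gamma>0$. Composing these bounds gives (v), since $W\le c$.

\smallskip
{\bf Case $k=a$.} Now $A=0$. With $\zeta=-z/W$, (\ref{eq:sys}) becomes
\[
\zeta'=1-a\zeta+p\zeta^2W,\qquad (1/W)'=2\zeta/a.
\]
The region $1/a\le\zeta\le2/a$, $0<W\le a^2/(8p)$ is forward invariant, and $|z|\le a/4$ there. A solution $v_*$ starting in it has $-z\asymp W\asymp(1+t)^{-1}$ and $v_*\asymp(1+t)^{-a/2}$. Take $v=v_*(\cdot+T)$ with $v_*(T)=\e$. Now $T\to+\infty$, and (i), (ii) and (iv) follow. Since $v'$ solves the equation in (v), and $-v'\asymp vW\asymp(1+T+t)^{-1-a/2}$,
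\[
0\le G_0(t,s)=e^{ks}v'(s)v'(t)\int_s^t\frac{e^{-k\sigma}}{v'(\sigma)^2}\,d\sigma\le C\,\frac{v(t)W(t)}{v(s)W(s)}.
\]
As $W'/W\le-2W/a^2$, this proves (v). \done

By (i) and (\ref{eq:sys}), all derivatives of $\log v$ and $\log W$ of positive order are bounded uniformly in $\e$ and $b$. We use this without further comment.

\section{Function spaces}

After a stereographic projection and a dilation, $\Lambda$ lies in $\R^N$ and the tubes of radius $2$ around its components are embedded and disjoint. We take $g=\psi^{2/a}|dx|^2$, where $\psi$ is smooth and positive, equals $1$ on a ball containing the tubes, and equals $|x|^{-2a}$ near infinity. Thus $L=\Delta$ in the tubes. Fix the Sobolev index $m=N$, so that $H^m(S^N)\subset C^1$. By conformal covariance, $L:H^{m+2}(S^N)\to H^m(S^N)$ is an isomorphism, because $\Delta_{g_0}-c$ is.

Fix a component, of dimension $k$, and let $X$ be its unit normal bundle. For a point, $X=S^{N-1}$. Writing $x=y+r\theta$ and $r=e^{-t}$ identifies the punctured unit tube with $[0,\infty)\times X$. The normal connection gives $X$ a metric $g_V+g_H$, with vertical and horizontal parts, whose Laplacian splits as $\Delta_V+\Delta_H$. Both summands are nonpositive. They commute, because horizontal transport is an isometry between fibres. So $L^2(X)$ has an orthonormal basis of functions $Y_i$ with
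\[
\Delta_VY_i=-\lambda_iY_i,\qquad\Delta_HY_i=-\xi_iY_i,
\]
where $\xi_i\ge0$ and $\lambda_i=\ell(\ell+2a-k)$ for some integer $\ell\ge0$. We give $H^m(X)$ the norm $\big(\sum(1+\lambda_i+\xi_i)^m\langle f,Y_i\rangle^2\big)^{1/2}$.

An {\it edge operator} will mean one which, in local product coordinates $(y,\theta)$ on $X$, is a polynomial of degree at most two in $\del_t$, $\del_\theta$, $r\del_y$, with coefficients smooth in $(r,y,\theta)$ up to $r=0$. The Euclidean metric is
\[
dr^2+r^2g_V+g_H\big((1-rS_\theta)\,\cdot\,,(1-rS_\theta)\,\cdot\,\big),
\]
where $S_\theta$ is the shape operator. Hence $r\Delta r-(N-k-1)$ is $r$ times a smooth function, and
\begin{equation}
r^{a+2}\Delta(r^{-a}w)=P_0w+rP_1w,\qquad P_0=\del_t^2+k\del_t-A+\Delta_V+r^2\Delta_H, \label{eq:P}
\end{equation}
with $P_1$ an edge operator. For a point, $\Delta_H=P_1=0$.

Define
\[
|f|_\tau=\|f\|_{H^m([\tau,\tau+1]\times X)},\qquad|w|_{2,\tau}=\sum_D|Dw|_\tau,
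\]
where $D$ runs over a finite generating set of the edge operators. The first norm uses ordinary derivatives in all directions. Since $m>N/2$, it controls the supremum and $|f_1f_2|_\tau\le C|f_1|_\tau|f_2|_\tau$. Moreover, for real $q$, the map $f\mapsto f^q$ is bounded and Lipschitz on bounded sets of functions with values in a fixed compact subset of $(0,\infty)$.

The weights are
\[
\omega=\mu=\e r^{a+3/2}\quad(k=0),\qquad\qquad\omega=v,\quad\mu=v\,(W+r^{1/4})\quad(k>0).
\]
They do not depend on $b$, their logarithmic derivatives are bounded, and in both cases
\begin{equation}
r^{1/4}\omega\le\mu\le C\omega,\qquad\omega\le Cv,\qquad W\omega^2\le Cv\mu. \label{eq:wts}
\end{equation}
Let $\cX$ and $\cY$ be the Banach spaces of functions, on $[1,\infty)\times X$ and $[0,\infty)\times X$ respectively, with norms
\[
\|w\|_\cX=\sup_{\tau\ge1}\frac{|w|_{2,\tau}}{\omega(\tau)},\qquad\|f\|_\cY=\sup_{\tau\ge0}\frac{|f|_\tau}{\mu(\tau)}.
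\]

\section{Construction of the approximate solutions}

Define
\[
\Gamma(x)=\frac1{\psi(x)}\sum_jc_j\int_{\Lambda_j}|x-y|^{-2a}\,dy,\qquad\frac1{c_j}=\int_{\R^{k_j}}(1+|\eta|^2)^{-a}\,d\eta,
\]
where a point $x_j$ contributes $|x-x_j|^{-2a}$ to the sum. This function is smooth on $S^N\setminus\Lambda$, has a positive infimum, and satisfies $L\Gamma=0$. Near an isolated point, $\Gamma-r^{-2a}$ is harmonic and {\it strictly positive}, because $\Lambda$ has another component. This is the only use of the hypothesis that $\Lambda$ is not a point.

\begin{lemma}\label{le:gamma}
Near a component with $k>0$, set $\Theta=r^{2a-k}\Gamma$. Then $\Theta-1$ and each of its derivatives in $(t,y,\theta)$ is bounded by a multiple of $r^{1/2}$.
\end{lemma}

\pf Near $y$, write the component as a graph $y+\eta+f_y(\eta)$ over its tangent space, with $|f_y|\le C|\eta|^2$, and put $\rho^2=r^2+|\eta|^2$. The squared distance from $x=y+r\theta$ to this point is $|\eta|^2+|r\theta-f_y(\eta)|^2$, which differs from $\rho^2$ by at most $C\rho^3$. The area element differs from $d\eta$ by at most $C\rho\,d\eta$. So for small $r$ and $\eta$ the integrand differs from $\rho^{-2a}$ by at most $C\rho^{1-2a}\le C\rho^{1/2-2a}$, and this remains true after differentiating in $(t,y,\theta)$ at fixed $\eta$. Since $2a-k\ge1$,
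\[
c_j\int_{\R^k}\rho^{-2a}\,d\eta=r^{k-2a},\qquad\int_{\R^k}\rho^{1/2-2a}\,d\eta=Cr^{k-2a+1/2}.
\]
The contributions from outside a smooth cutoff in $\eta$, and from the other components, are bounded with all derivatives. \done

Choose $\kappa>0$ so small that $\|h\|_{H^m(S^N)}\le\kappa$ implies $|h|\le\frac12\inf\Gamma$ everywhere, and $|h|\le\frac12(\Gamma-r^{-2a})$ at each isolated point. For a large number $t_0\ge2$, to be fixed in \S6, let
\[
\cB=\{h\in H^m(S^N):\ \|h\|_{H^m}\le\kappa,\ \ \Delta h=0\text{ where }r<e^{-t_0-1}\}.
\]
This set is closed and convex. Its elements are bounded in $C^1$ independently of $t_0$. By interior estimates, they are bounded in every $C^j$ where $r\le e^{-t_0-2}$. We write $f=O(f_1)$, for a positive function $f_1$ of $t$, if $|f|_\tau\le Cf_1(\tau)$ for all $\tau\ge t_0$. Here $C$ may depend on $t_0$.

Given $h\in\cB$, we define a correction $\phi_0$ on $t\ge t_0$ near each component. If $k>0$, let
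\[
\phi_0=\Gamma\,(r^{a-k}v-\e).
\]
If $k=0$, place the point at the origin, let $\beta=\Gamma+h-r^{-2a}$, and set
\[
b=\beta(0),\qquad\alpha=\frac{\nabla\beta(0)}{2ab},\qquad J=|\theta-r\alpha|.
\]
Then $\alpha$ is bounded and $b$ lies in a compact interval $I\subset(0,\infty)$, independently of $h$ and $t_0$. The harmonic function $bJ^{-2a}$ has the same $1$-jet as $\beta$ at the origin, so $\beta-bJ^{-2a}=O(r^2)$. With $v$ the solution of Proposition~\ref{pr:ode} for this $b$, let
\[
\hat v=J^{-a}v(t+\log J),\qquad\phi_0=r^{-a}\hat v-\e(r^{-2a}+bJ^{-2a}).
\]
The function $r^{-a}\hat v$ solves (\ref{eq:main}), since it is obtained from $r^{-a}v$ by a Kelvin transform, a translation by $\alpha$, and a second Kelvin transform.

In both cases the approximate solution, its ratio to the model, and its error are
\[
\bar u=\e(\Gamma+h)+\phi_0,\qquad\Xi=r^a\bar u/v,\qquad\cE=r^{a+2}(\Delta\phi_0+c\bar u^p).
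\]

\begin{proposition}\label{pr:app}
For each sufficiently large $t_0$ there is a number $\delta=\delta(\e)>0$, tending to $0$ with $\e$, such that for small $\e$ and uniformly in $h\in\cB$:
\begin{enumerate}
\item[(a)] $\Xi=1+O(r^{1/2})$, and $|\Xi-1|\le1/4$ for $t\ge t_0$;
\item[(b)] $\phi_0/\e\to0$ in $H^{m+2}([t_0,t_0+1]\times X)$ as $\e\to0$;
\item[(c)] $\cE=O(\delta\mu)$ and $Wr^{1/2}\omega\le\delta\mu$.
\end{enumerate}
\end{proposition}

\pf If $k>0$, then $\Xi=\Theta+\e r^ah/v$. Here $h=O(1)$, $a\ge1$, and $\e/v\le Cr^{-1/4}$ by (iv). If $k=0$, then
\[
\Xi=\frac{\hat v}{v}+\frac{\e r^a}{v}(\beta-bJ^{-2a}),\qquad\frac{\hat v}v=J^{-a}\exp\int_0^{\log J}z(t+\sigma)\,d\sigma=1+O(r),
\]
and $\e/v\le C$. So $\Xi=1+O(r^{1/2})$ in both cases. The pointwise bound $|\Xi-1|\le Cr^{1/2}$ uses only the $C^1$ norm of $h$, so its constant does not depend on $t_0$. This proves (a).

Part (b) follows from (ii). For $k=0$, note that $\phi_0$ is $(rJ)^{-a}$ times the value of $v-\e(e^{at}+be^{-at})$ at $t+\log J$.

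For (c), put $\nu=W$ if $k=0$, and $\nu(\tau)=W(\tau)+|z-a+k|_\tau$ if $k>0$. We claim that $\cE=O(\nu r^{1/2}\omega)$. If $k=0$, then
\[
\cE=Wv\big(\Xi^p-(\hat v/v)^p\big)=O(W\e r^{a+2})=O(Wr^{1/2}\omega).
\]
If $k>0$, the function $F=r^{a-k}v$ satisfies $F'=(z-a+k)F$ and $F''+(2a-k)F'=-WF$. Since $\Gamma$ is harmonic,
\[
r^2\Delta(\Gamma F)=\Gamma\big(F''+(1-r\Delta r+2\del_t\log\Gamma)F'\big),
\]
and by Lemma~\ref{le:gamma} the coefficient of $F'$ is $2a-k+O(r^{1/2})$. As $r^a\Gamma F=\Theta v$, we get
\[
\cE=Wv(\Xi^p-\Theta)+v(z-a+k)\,O(r^{1/2}),
\]
and the claim follows. Now $\nu$ is bounded, and by (ii) it tends to $0$ locally uniformly. So the supremum $\delta$ of $r^{1/4}\nu$, over $t\ge0$, $b\in I$ and all components, tends to $0$. By (\ref{eq:wts}), $\nu r^{1/2}\omega\le\delta\mu$. \done

\section{The linearized operator}

In this section we invert $\cL=P_0+pW$ on $[0,\infty)\times X$. Nothing here involves $t_0$.

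\begin{proposition}\label{pr:lin}
For small $\e$ there is a linear map $\cG:\cY\to\cX$ with $\cL\cG f=f$, whose norm is bounded independently of $\e$ and $b$.
\end{proposition}

On the multiples of an eigenfunction $Y_i$, $\cL$ acts as
\[
\cL_{\lambda,\xi}=\del_t^2+k\del_t-A+pW-\lambda-\xi e^{-2t}.
\]
By a Green function we mean any kernel with $\cL_{\lambda,\xi}G(\cdot,s)=\delta_s$ on $(0,\infty)$. No boundary condition is required. We shall dominate such kernels by
\[
K(t,s)=\begin{cases}e^{(a+5/4)(s-t)},&t\le s,\\ e^{-(a+7/4)(t-s)},&t\ge s,\end{cases}\qquad\text{if }k=0,
\]
\[
K(t,s)=\frac{v(t)}{v(s)}\cdot\begin{cases}e^{t-s},&t\le s,\\ \exp\big(-\gamma\int_s^tW\big),&t\ge s,\end{cases}\qquad\text{if }k>0.
\]
In both cases $\del_s\log K$ is bounded, and direct integration gives
\begin{equation}
\int_0^\infty K(t,s)\mu(s)\,ds\le C\omega(t). \label{eq:K}
\end{equation}
For $k>0$ this uses $\int_0^tW(s)\exp(-\gamma\int_s^tW)\,ds\le1/\gamma$.

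\begin{lemma}\label{le:agmon}
Let $Q$ and $q\ge0$ be bounded functions on $[0,\infty)$ with $Q\ge q^2+\eta$, where $\eta>0$. The Dirichlet Green function of $-\del_t^2+Q$ is bounded in absolute value by $\eta^{-1/2}\exp(-|\int_s^tq|)$.
\end{lemma}

\pf Let $w\in H^1_0$ be the solution of $-w''+Qw=\delta_s$. Put $\Phi(t)=\min(R,|\int_s^tq|)$ and $f=e^\Phi w$. Testing the equation with $e^{2\Phi}w$ gives $\int(f')^2+(Q-(\Phi')^2)f^2=f(s)$. Hence
\[
\sup f^2\le\eta^{-1/2}\int(f')^2+\eta f^2\le\eta^{-1/2}\sup|f|.
\]
Now let $R\to\infty$. \done

\begin{lemma}\label{le:green}
For small $\e$, each $\cL_{\lambda_i,\xi_i}$ has a Green function with $|G_i|\le CK$, where $C$ is independent of $i$, $\e$ and $b$. When $k=0$, $G_i(t,s)$ is continuous in $b$.
\end{lemma}

\pf We drop the index $i$ and consider four classes of modes.

\smallskip
{\bf Step 1: $k=0$, $\ell\le1$.} The operator is $\del_t^2-(a+\ell)^2+pW$. Let $G$ vanish for $t\ge s$, and for $t<s$ let it be the solution with Cauchy data $(0,-1)$ at $s$. The logarithmic derivative of $((a+\ell)^2G^2+(\del_tG)^2)^{1/2}$ is at most $a+1+pW$ in absolute value. By (iii), $|G|\le Ce^{(a+5/4)(s-t)}$.

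\smallskip
{\bf Step 2: $k=0$, $\ell\ge2$.} Since $pW\le(a+1)(a+2)$, we have
\[
Q=(a+\ell)^2-pW\ \ge\ Q_2=(a+2)^2-pW\ \ge\ a+2.
\]
Lemma~\ref{le:agmon} applies with $q=\sqrt{Q_2}-1/8$ and $\eta=1/8$. As $\sqrt{Q_2}\ge Q_2/(a+2)=a+2-W/a$, (iii) gives $|G|\le Ce^{-(a+7/4)|t-s|}\le CK$.

In these two steps $G$ is the unique solution of an initial value problem or of a coercive problem in $H^1_0$. The coefficients are bounded and vary continuously with $b$, locally uniformly in $t$. So $G$ is continuous in $b$.

\smallskip
{\bf Step 3: $k>0$, $\lambda>0$.} Here $\lambda\ge\lambda_*=2a-k+1$. Differentiating the radial equation in $r$ shows that
\[
\Psi=-r^a\del_r(r^{-a}v)=e^t(a+z)v
\]
solves $\cL_{\lambda_*,0}\Psi=0$, and $\Psi\asymp e^tv$ by (i) and (iv). The positive kernel
\[
G_*(t,s)=e^{ks}\Psi(s)\Psi(t)\int_{\max(t,s)}^\infty\frac{e^{-k\sigma}}{\Psi(\sigma)^2}\,d\sigma
\]
satisfies $-\cL_{\lambda_*,0}G_*=\delta_s$. By (iv), the integral is at most $C$ times the value of the integrand at its lower limit. Using (iv) once more,
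\[
G_*\le C\frac{v(t)}{v(s)}e^{t-s}\quad(t\le s),\qquad G_*\le C\frac{v(t)}{v(s)}e^{-(k+1/2)(t-s)}\quad(t\ge s).
\]
Since $\gamma W\le1$, this gives $G_*\le CK$. The operator $-\cL_{\lambda,\xi}$ has the positive supersolution $\Psi$, so it obeys the maximum principle on each interval $[0,R]$. Its Dirichlet Green functions on these intervals therefore increase with $R$ and lie between $0$ and $G_*$. We take $-G$ to be their limit.

\smallskip
{\bf Step 4: $k>0$, $\lambda=0$.} Let $M=pc+1+(a+2+k/2)^2$, and let $t_\xi$ be the first time $t\ge0$ at which $\xi e^{-2t}\le M$. Then
\[
\xi e^{-2t}+M\,1_{\{t\ge t_\xi\}}\ge M,\qquad\int_{t_\xi}^\infty\xi e^{-2t}\,dt\le M/2.
\]
Conjugation by $e^{kt/2}$ turns $\cL_{0,\xi}-M1_{\{t\ge t_\xi\}}$ into $\del_t^2-Q$ with $Q\ge M-pc$. By Lemma~\ref{le:agmon}, the former operator has a Green function with
\[
|\tilde G(t,s)|\le e^{-(a+2)|t-s|}.
\]
We remove the added term by solving forward from $t_\xi$. For $t\ge s\ge t_\xi$, the solution $G^+(\cdot,s)$ of $\cL_{0,\xi}w=0$ with Cauchy data $(0,1)$ at $s$ satisfies
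\[
G^+(t,s)=G_0(t,s)+\int_s^tG_0(t,\sigma)\,\xi e^{-2\sigma}G^+(\sigma,s)\,d\sigma.
\]
By (v), $|G_0|\le CK$, and $K(t,\sigma)K(\sigma,s)=K(t,s)$ for $s\le\sigma\le t$. Gronwall's inequality for $|G^+|/K$ gives $|G^+|\le CK$, uniformly in $\xi$. Now
\[
G(t,s)=\tilde G(t,s)-M\int_{t_\xi}^{\max(t,t_\xi)}G^+(t,\sigma)\tilde G(\sigma,s)\,d\sigma
\]
is a Green function for $\cL_{0,\xi}$. Since $K(t,t)=1$ and $|\del_s\log K|\le a+1$, we have $|\tilde G|\le K$ and $K(t,\sigma)\le K(t,s)e^{(a+1)|\sigma-s|}$. Hence $|G|\le CK$. \done

\begin{lemma}\label{le:reg}
For $\tau\ge1$, with $C$ independent of $\tau$, $\e$ and $b$,
\[
|w|_{2,\tau}\le C\Big(\|\cL w\|_{H^m([\tau-1,\tau+2]\times X)}+\sup_{\tau-1\le t\le\tau+2}\|w(t)\|_{H^m(X)}\Big).
\]
\end{lemma}

\pf If the right side is finite, then $w\in H^{m+2}_{\rm loc}$ by ellipticity, so only the uniformity is in question. Work in a product chart of $X$ and stretch $y$ by the factor $e^\tau$. This makes $\cL$ uniformly elliptic with coefficients bounded in $C^1$, and makes $\del_t$, $\del_\theta$, $r\del_y$ comparable to the coordinate fields. Sum the interior $H^2$ estimate over a cover by balls of fixed size with bounded overlap. For every edge operator $D$, and fixed nested product domains $\Omega'\Subset\Omega$ translated by $\tau$, this gives
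\[
\|Dw\|_{L^2(\Omega')}\le C\big(\|\cL w\|_{L^2(\Omega)}+\|w\|_{L^2(\Omega)}\big).
\]
Apply this to $\del^jw$, where $\del^j$ is a coordinate derivative in $(t,y,\theta)$ of order $j\le m$. The commutators of $\del^j$ with $\cL$ and with $D$ are bounded by the $H^{j-1}$ norms of edge operators applied to $w$. So is $\|\del^jw\|_{L^2}$ if $\del^j$ contains $\del_t$. If it does not, $\|\del^jw\|_{L^2}$ is bounded by the last term in the statement. Induction on $j$, with shrinking domains, completes the proof. \done

\noindent{\bf Proof of Proposition~\ref{pr:lin}:} For $f=\sum f_i(t)Y_i$, define
\begin{equation}
\cG f=\sum_iY_i\int_0^\infty G_i(t,s)f_i(s)\,ds. \label{eq:G}
\end{equation}
All the $G_i$ have the same majorant, so Minkowski's inequality gives
\[
\|\cG f(t)\|_{H^m(X)}\le C\int_0^\infty K(t,s)\|f(s)\|_{H^m(X)}\,ds\le C\|f\|_\cY\,\omega(t).
\]
For the second inequality, split the integral into unit intervals, on which $K$ and $\mu$ vary by bounded factors, and use (\ref{eq:K}). Thus (\ref{eq:G}) converges, and $\cL\cG f=f$ as distributions. Since $\mu\le C\omega$, Lemma~\ref{le:reg} gives $\|\cG f\|_\cX\le C\|f\|_\cY$. \done

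\section{The nonlinear fixed point argument}

Let $\chi(t)$ be a translate of a fixed smooth cutoff, with $\chi=0$ for $t\le t_0$ and $\chi=1$ for $t\ge t_0+1$. By (\ref{eq:wts}),
\[
\|\chi rP_1w\|_\cY\le Ce^{-3t_0/4}\|w\|_\cX,
\]
with $C$ independent of $t_0$. We now fix $t_0$ so large that, for every component, Proposition~\ref{pr:app} holds and $\cG\chi rP_1$ has norm at most $1/4$ on $\cX$. It remains to take $\e$ small. We first solve the equation near $\Lambda$.

\begin{proposition}\label{pr:loc}
For small $\e$, each $h\in\cB$ and each component, there is a function $\phi\in H^{m+2}_{\rm loc}([t_0,\infty)\times X)$ such that
\begin{equation}
\Delta\phi+c\big(\e(\Gamma+h)+\phi\big)^p=0,\qquad\e(\Gamma+h)+\phi\ge\tfrac12r^{-a}v\qquad\text{for }t\ge t_0+1. \label{eq:loc}
\end{equation}
As $\e\to0$, $\phi/\e\to0$ in $H^{m+2}([t_0,t_0+1]\times X)$, uniformly in $h$. For fixed $\e$, if $h_n\to h$ in $\cB$ then $\phi_n\to\phi$ locally uniformly.
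\end{proposition}

\pf Write $\phi=\phi_0+r^{-a}w$. By (\ref{eq:P}), the equation in (\ref{eq:loc}) is $\cL w+rP_1w+\cE+\cR(w)=0$, where
\[
\cR(w)=Wv\big((\Xi+w/v)^p-\Xi^p-pw/v\big).
\]
It is therefore enough to solve
\begin{equation}
w=-\cG\big[\chi\,(rP_1w+\cE+\cR(w))\big] \label{eq:fix}
\end{equation}
in the ball $\|w\|_\cX\le\sqrt\delta$. In this ball $w/v=O(\sqrt\delta\,\omega/v)$, so $|w/v|\le1/4$ for small $\e$. With Proposition~\ref{pr:app}(a), this gives the inequality in (\ref{eq:loc}). For $w_0,w_1$ in the ball and $w_\sigma=(1-\sigma)w_0+\sigma w_1$,
\[
\cR(w_1)-\cR(w_0)=pW(w_1-w_0)\int_0^1\big((\Xi+w_\sigma/v)^{p-1}-1\big)\,d\sigma,
\]
and the integral is $O(r^{1/2}+\sqrt\delta\,\omega/v)$. By Proposition~\ref{pr:app}(c) and (\ref{eq:wts}),
\[
\|\chi(\cR(w_1)-\cR(w_0))\|_\cY\le C\sqrt\delta\,\|w_1-w_0\|_\cX,\qquad\|\chi\cE\|_\cY\le C\delta.
\]
So the right side of (\ref{eq:fix}) has Lipschitz constant at most $1/4+C\sqrt\delta$, and it sends $0$ to an element of norm at most $C\delta$. For small $\e$ it is a contraction of the ball, and has a unique fixed point there. On $[t_0,t_0+1]$ we have $\omega\le C\e$, and $|w|_{2,t_0}$ controls the $H^{m+2}$ norm. Together with Proposition~\ref{pr:app}(b), this shows that $\phi/\e\to0$.

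Finally let $h_n\to h$. Then $b$ and $\alpha$ converge, so $v$, $\phi_0$, $\Xi$ and $\cE$ converge locally uniformly. The fixed points $w_n$ lie in a single ball, since $\cX$ does not depend on $h$. Any subsequence has a further subsequence which converges, weakly in $H^{m+2}_{\rm loc}$ and locally uniformly, to some $w$ in that ball. The brackets in (\ref{eq:fix}) are bounded in $\cY$ and converge weakly in $L^2_{\rm loc}$ to the bracket for $(h,w)$. The kernels $G_i$ converge pointwise and are dominated by $CK$, and $K$ does not depend on $h$. By (\ref{eq:K}) we may pass to the limit in each term of (\ref{eq:G}). Thus $w$ is the unique fixed point for $h$, and the whole sequence converges. \done

\noindent{\bf Proof of Theorem~\ref{th:main}:} For $h\in\cB$, summing over the components of $\Lambda$, set
\[
u_h=\e(\Gamma+h)+\sum\chi\phi,\qquad f_h=L\Big(\sum\chi\phi\Big)+cu_h^p.
\]
Let $Z$ be the compact set obtained from $S^N$ by removing the tubes $r<e^{-t_0-1}$. On $Z$ we have $\Gamma+h\ge\frac12\inf\Gamma$, while $\sum\chi\phi=o(\e)$ in $H^{m+2}(Z)$. Hence, for small $\e$, $u_h>0$ on $Z$ and $\|u_h^p\|_{H^m(Z)}\le C\e^p$. Outside $Z$, (\ref{eq:loc}) says that $u_h>0$ and $f_h=0$. So $f_h$ extends by zero across $\Lambda$, and
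\[
\|f_h\|_{H^m(S^N)}=o(\e)\qquad\text{uniformly in }h\in\cB.
\]

Define $\cT(h)=-\e^{-1}L^{-1}f_h$. This function is harmonic outside $Z$, and its $H^{m+2}$ norm tends to $0$ with $\e$. Thus for small $\e$, $\cT$ maps $\cB$ into a compact subset of $\cB$. If $h_n\to h$, then $f_{h_n}\to f_h$ as distributions by Proposition~\ref{pr:loc}. Therefore $\cT(h_n)\to\cT(h)$ as distributions, and by compactness also in $H^m$. Schauder's theorem now gives $h\in\cB$ with $\cT(h)=h$.

For this $h$, the positive function $u=u_h$ satisfies
\[
Lu+cu^p=\e Lh+f_h=0\qquad\text{on }S^N\setminus\Lambda,
\]
and it is smooth by elliptic regularity. Near each component, (\ref{eq:loc}) gives
\[
u^{2/a}g\ \ge\ (v/2)^{2/a}\,r^{-2}dr^2=(v/2)^{2/a}\,dt^2.
\]
Since $\int^\infty v^{1/a}\,dt=\infty$ by (i), every curve which approaches $\Lambda$ has infinite length. So $u^{2/a}g$ is complete. \done

\begin{thebibliography}{MPU}

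\bibitem[A]{A} S. Agmon, {\it Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem[B]{B} A. Byde, {\it Gluing theorems for constant scalar curvature manifolds}, Indiana Univ. Math. J. {\bf 52} (2003), 1147--1199.

\bibitem[CGS]{CGS} L. Caffarelli, B. Gidas and J. Spruck, {\it Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. {\bf 42} (1989), 271--297.

\bibitem[CD]{CD} H. Chan and A. DelaTorre, {\it An analytic construction of singular solutions related to a critical Yamabe problem}, arXiv:1912.10352.

\bibitem[CM]{CM} H. Chen and L. Ma, {\it Complete conformal metrics of constant positive scalar curvature with prescribed isolated singularities}, arXiv:2610.31058.

\bibitem[DKW]{DKW} M. del Pino, M. Kowalczyk and J. Wei, {\it On De Giorgi's conjecture in dimension $N\ge9$}, Ann. of Math. {\bf 174} (2011), 1485--1569.

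\bibitem[LZ]{LZ} W. Li and H. Zhang, {\it Singular Yamabe metrics on complements of closed sets}, arXiv:2610.21963.

\bibitem[M]{M} R. Mazzeo, {\it Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations {\bf 16} (1991), 1615--1664.

\bibitem[MP1]{MP1} R. Mazzeo and F. Pacard, {\it A construction of singular solutions for a semilinear elliptic equation using asymptotic analysis}, J. Differential Geom. {\bf 44} (1996), 331--370.

\bibitem[MP2]{MP2} R. Mazzeo and F. Pacard, {\it Constant scalar curvature metrics with isolated singularities}, Duke Math. J. {\bf 99} (1999), 353--418; arXiv:dg-ga/9605004.

\bibitem[MPU]{MPU} R. Mazzeo, D. Pollack and K. Uhlenbeck, {\it Moduli spaces of singular Yamabe metrics}, J. Amer. Math. Soc. {\bf 9} (1996), 303--344.

\bibitem[MS]{MS} R. Mazzeo and N. Smale, {\it Conformally flat metrics of constant positive scalar curvature on subdomains of the sphere}, J. Differential Geom. {\bf 34} (1991), 581--621.

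\bibitem[P]{P} F. Pacard, {\it The Yamabe problem on subdomains of even-dimensional spheres}, Topol. Methods Nonlinear Anal. {\bf 6} (1995), 137--150.

\bibitem[S]{S} R. Schoen, {\it The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation}, Comm. Pure Appl. Math. {\bf 41} (1988), 317--392.

\bibitem[SY]{SY} R. Schoen and S.-T. Yau, {\it Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. {\bf 92} (1988), 47--71.

\bibitem[SS]{SS} A. Silva Santos, {\it A construction of constant scalar curvature manifolds with Delaunay-type ends}, arXiv:0911.4477.

\end{thebibliography}

\end{document}
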